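\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$G$-Expectation and its function spaces:\\ a short proof of the Denis--Hu--Peng theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} We give a short proof that $G$-expectation is the upper expectation of the laws of stochastic integrals with volatility in a given compact set, and that $L^1_G$ consists of the quasi-continuous, uniformly integrable functions. The set of volatilities may be degenerate and non-convex. The two inequalities in the representation are two applications of one smoothing lemma. The argument uses neither the continuous-time dynamic programming principle nor any uniqueness or regularity theorem for the $G$-heat equation, and no measure has to be constructed from a linear functional.

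\section{Introduction}

A coherent measure of risk values a loss by its largest expectation over a family of models \cite{ADEH}. When the uncertain parameter is the volatility, as in \cite{ALP,Ly,DM}, the models are the laws of the processes
\[
B^\theta_t=\int_0^t\theta_s\,dW_s ,
\]
where $W$ is a Brownian motion and $\theta$ takes values in a compact set $\Theta$ of matrices. Peng \cite{P07,P08} described the same uncertainty without any probability measure. He used a nonlinear heat equation to define the $G$-expectation $\E$ on a space $L_{ip}(\Omega)$ of cylinder functions, and then passed to an abstract completion $L^1_G(\Omega)$. Do the two descriptions agree, and which functions of the path belong to $L^1_G(\Omega)$?

Denis, Hu and Peng \cite{DHP} answered both questions. The laws of the $B^\theta$ have a weakly compact closure $\sP$, and
\begin{equation}\label{rep}
\E[X]=\sup_\theta E_P[X(B^\theta)]=\max_{Q\in\sP}E_Q[X],\qquad X\in L_{ip}(\Omega).
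\end{equation}
Moreover, $L^1_G(\Omega)$ is the space of functions that have a quasi-continuous version and are uniformly integrable with respect to $\sP$. The main work is in (\ref{rep}). Their proof studies essential suprema of conditional expectations, obtains a generalized dynamic programming principle with the help of Yan's commutation theorem, shows that the value function is a viscosity solution, and concludes by the uniqueness theory of \cite{CIL}.

Hu and Peng \cite{HP} later gave an elementary proof that \emph{some} weakly compact family represents $\E$; see also \cite{P10}. It combines the theorems of Hahn--Banach and Daniell--Stone, Kolmogorov's extension theorem, the moments of the $G$-normal distribution and a continuity criterion for capacities. It does not identify the family, so it does not give the first equality in (\ref{rep}). The versions of (\ref{rep}) for martingale laws in \cite{DNS,STZ} draw on \cite{DHP} or on verification arguments of stochastic control.

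Here we prove the whole theorem without either set of tools. On a smooth function and over a time $h$, the $G$-expectation and the best constant volatility give the same value up to $O(h^{3/2})$, and no adapted volatility does better by more than that. A single lemma adds up these errors for Lipschitz functions. We apply it once with $E_P$ and once with $\E$, and obtain (\ref{rep}) for all cylinder functions at once. As in \cite{DHP,HP}, the $G$-expectation is taken as given; we use only its defining properties. Apart from basic facts on the It\^o integral, we quote only Kolmogorov's tightness criterion and the theorems of Prohorov, Tietze and Stone--Weierstrass. None of these four enters the proof of the first equality in (\ref{rep}).

The smoothing idea is due to Krylov \cite{K99,K20}, and \cite{K20} is the closest earlier argument. It compares a value function with a discrete scheme, starting from Bellman's principle and mollifying in time and space. Related uses of convolution for convex monotone semigroups are in \cite{BDKN,BJKL}. Our change is to compare one-step operators directly, in the manner of Lindeberg. Then only the space variable needs smoothing, and nothing has to be known about the value function. The discrete scheme is Nisio's \cite{Ni}. Our treatment of the function spaces has the same ingredients as \cite{DHP}, but needs no intermediate spaces.

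Section 2 identifies the completion of a lattice of continuous functions under an upper expectation. Section 3 proves (\ref{rep}) and deduces the description of $L^1_G(\Omega)$.

\section{Function spaces associated to an upper expectation}

In this section $\Omega$ is a Polish space and $\sQ$ is a nonempty set of Borel probability measures on it. We write $L^0(\Omega)$ for the real Borel functions, $C_b(\Omega)$ for the bounded continuous ones, and
\[
c(A)=\sup_{Q\in\sQ}Q(A),\qquad \hE[X]=\sup_{Q\in\sQ}E_Q[X].
\]
A Borel set $A$ is \emph{polar} if $c(A)=0$. Functions that agree outside a polar set are identified. For $p>0$ we use the distance $d_p(X,Y)=\hE[|X-Y|^p]^{1\wedge(1/p)}$.

\begin{definition}
A function is \emph{quasi-continuous} (q.c.) if, for every $\vep>0$, its restriction to some closed set $K$ with $c(K^c)<\vep$ is continuous. A function \emph{has a q.c.\ version} if it agrees with a q.c.\ function outside a polar set.
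\end{definition}

A q.c.\ version can be taken Borel: set it equal to $0$ outside the union of the sets $K$ chosen for $\vep=1,\frac12,\frac13,\dots$

\begin{theorem}\label{completion}
Let $p>0$ and let $\mathcal H\subset C_b(\Omega)$ be a vector lattice containing the constants. Suppose that either
\begin{enumerate}
\item[(a)] $\mathcal H=C_b(\Omega)$, or
\item[(b)] $\sQ$ is tight and $\mathcal H$ separates points.
\end{enumerate}
Then the $d_p$-completion of $\mathcal H$ is
\begin{equation}\label{space}
\Big\{X\in L^0(\Omega):\ X\text{ has a q.c.\ version},\ \lim_{n\to\infty}\hE[|X|^p\one_{\{|X|>n\}}]=0\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
We first show that every Cauchy sequence $(X_k)_{k\ge1}$ in $\mathcal H$ has a limit in (\ref{space}). Passing to a subsequence, we may assume $\hE[|X_{k+1}-X_k|^p]\le2^{-k(p+1)}$. The function
\[
F=\Big(\sum_{k\ge1}2^{kp}|X_{k+1}-X_k|^p\Big)^{1/p}
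\]
is lower semicontinuous and $\hE[F^p]\le1$. So $\{F\le M\}$ is closed, $c(F>M)\le M^{-p}$, and $\{F=\infty\}$ is polar. Put $X=\lim X_k$ on $\{F<\infty\}$ and $X=0$ elsewhere. Then
\[
|X-X_k|\le2^{1-k}F .
\]
Hence $d_p(X_k,X)\to0$. The convergence is uniform on each $\{F\le M\}$, so $X$ is q.c. Finally, $|X|\one_{\{|X|>n\}}\le2|X-X_k|$ as soon as $n\ge2\sup|X_k|$, which gives the tail condition.

Conversely, let $X$ be a q.c.\ element of (\ref{space}); we approximate it by elements of $\mathcal H$. Its truncations converge to it in $d_p$, so we may assume $|X|\le M$. Choose a closed set $K$ with $c(K^c)<\vep$ such that $X|_K$ is continuous. In case (b), tightness lets us take $K$ compact. There is $Y\in\mathcal H$ with $|X-Y|\le\vep$ on $K$. In case (a) this follows from Tietze's extension theorem. In case (b) it follows from the Stone--Weierstrass theorem: a vector sublattice of $C(K)$ that contains the constants and separates points is dense. After truncating $Y$ at $\pm M$ we have $\hE[|X-Y|^p]\le\vep^p+(2M)^p\vep$.
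\end{proof}

\begin{remark}
With continuity left out, the same proof shows that the completion of the bounded Borel functions is described by the tail condition alone. Neither condition in (\ref{space}) is automatic, as the following variant of the examples in \cite{DHP} shows. Take $p=1$, $\Omega=[0,1]$ and the weakly compact family $\sQ=\{(1-x)\delta_0+x\delta_x:x\in[0,1]\}$. A set of capacity less than $1/2$ misses $[1/2,1]$, so $\one_{\{1\}}$ has no q.c.\ version. The function $X(x)=1/x$, $X(0)=0$, satisfies $\hE[X]=\hE[X\one_{\{X>n\}}]=1$ for all $n$.
\end{remark}

\section{$G$-Brownian motion and volatility uncertainty}

From now on $\Omega$ is the space of continuous paths $\omega:[0,\infty)\to\R^d$ with $\omega_0=0$, under locally uniform convergence, and $B_t(\omega)=\omega_t$. Write $C_{b.Lip}(\R^N)$ for the bounded Lipschitz functions on $\R^N$. The functions $\varphi(B_{t_1},\dots,B_{t_m})$, with $m\ge1$ and $\varphi\in C_{b.Lip}(\R^{dm})$, form the space $L_{ip}(\Omega)$. Those with all $t_i\le T$ form $L_{ip}(\Omega_T)$, a space of functions on $\Omega_T=\{\omega_{\cdot\wedge T}:\omega\in\Omega\}$.

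A \emph{sublinear expectation} is a real functional $\cE$ that is monotone, subadditive and positively homogeneous, and satisfies $\cE[X+a]=\cE[X]+a$ for constants $a$. In particular $|\cE[X]-\cE[Y]|\le\sup|X-Y|$.

Fix a nonempty compact set $\Theta\subset\R^{d\times d}$. For symmetric matrices $A$ put
\[
G(A)=\tfrac12\sup_{\gamma\in\Theta}\tr[\gamma\gamma^TA].
\]
This function is monotone and sublinear. The \emph{$G$-expectation} \cite{P07,P08} is the sublinear expectation $\E$ on $L_{ip}(\Omega)$ with the following two properties.

\begin{enumerate}
\item[(G1)] For $f\in C_{b.Lip}(\R^d)$, the function $u(t,y)=\E[f(y+\sqrt t B_1)]$ is a viscosity solution of $\partial_tu=G(D^2u)$, $u(0,\cdot)=f$. That is, $u$ is continuous on $[0,\infty)\times\R^d$, and if $w$ is smooth for $t>0$, then $\partial_tw-G(D^2w)\le0$ (resp.\ $\ge0$) at each local maximum (resp.\ minimum) of $u-w$ with $t>0$.
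\item[(G2)] For $Z=(B_{t_1},\dots,B_{t_m})$ with all $t_i\le s$, for $h\ge0$ and for $f\in C_{b.Lip}(\R^{dm}\times\R^d)$,
\[
\E[f(Z,B_{s+h}-B_s)]=\E[\psi(Z)],\qquad\text{where }\psi(z)=\E[f(z,\sqrt hB_1)].
\]
\end{enumerate}

For $p\ge1$, the completions of $L_{ip}(\Omega)$ and $L_{ip}(\Omega_T)$ under $\E[|\cdot|^p]^{1/p}$ are denoted by $L^p_G(\Omega)$ and $L^p_G(\Omega_T)$. The functional $\E$ extends to them by continuity.

Let $W$ be a $d$-dimensional Brownian motion under a probability $P$, with augmented filtration $(\mathcal F_t)$. Let $\cA$ be the set of progressively measurable $\Theta$-valued processes, and put $B^\theta=\int_0^\cdot\theta_r\,dW_r$ for $\theta\in\cA$. Since $\Theta$ is bounded, Burkholder's inequality \cite[Ch.~IV, \S4]{RY} gives
\begin{equation}\label{moment}
E_P[|B^\theta_t-B^\theta_s|^4]\le C_{d,\Theta}\,|t-s|^2,\qquad\theta\in\cA .
\end{equation}

\subsection{$G$-Expectation as a supremum over volatilities}

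Let $C_b^3$ denote the $C^3$ functions that are bounded together with their derivatives up to order three. We write $\|D^3f\|$ for the supremum of $|\partial_v^3f(z)|$ over all points $z$ and unit vectors $v$. The first lemma is the only place where (G1) is used.

\begin{lemma}\label{onestep}
Let $a=4G(I)+1$. For $f\in C_b^3(\R^d)$ and $h>0$,
\[
\big|\E[f(\sqrt hB_1)]-f(0)-hG(D^2f(0))\big|\le(ah)^{3/2}\|D^3f\| .
\]
\end{lemma}

\begin{proof}
Let $u$ be as in (G1), let $A=D^2f(0)$ and let $K>\|D^3f\|$. Put $r=(|y|^2+at)^{1/2}$ and
\[
w_\pm(t,y)=f(0)+Df(0)\cdot y+\tfrac12Ay\cdot y+tG(A)\pm Kr^3 .
\]
For $t>0$ we have $\partial_t(r^3)=\frac32ar$ and $0\le D^2(r^3)=3rI+3yy^T/r\le6rI$. Thus
\[
|G(D^2w_\pm)-G(A)|\le6KrG(I)<\tfrac32Kar ,
\]
and so $\partial_tw_+>G(D^2w_+)$ and $\partial_tw_-<G(D^2w_-)$. By (G1), neither $u-w_+$ nor $w_--u$ has a maximum at a point with $t>0$. Both are continuous, and both tend to $-\infty$ as $r\to\infty$, because the terms other than $Kr^3$ are $O(1+r^2)$. So they attain their maxima at $t=0$, where they are nonpositive by Taylor's formula. Hence $w_-\le u\le w_+$. Evaluate this at $(h,0)$ and let $K\downarrow\|D^3f\|$.
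\end{proof}

We call an operator $S$ on $C_{b.Lip}(\R^N)$ a \emph{sublinear convolution} if $Sf(z)=\cE[f(z+\cdot)]$ for some sublinear expectation $\cE$ on $C_{b.Lip}(\R^N)$. Such an operator is sublinear, commutes with translations and satisfies $\sup|Sf-Sg|\le\sup|f-g|$. Consequently it does not increase Lipschitz constants.

\begin{lemma}\label{smoothing}
Let $S_1,\dots,S_n$ be sublinear convolutions and $\cE_0,\dots,\cE_n$ sublinear expectations on $C_{b.Lip}(\R^N)$. Suppose that, for some numbers $\delta_k>0$,
\[
\cE_k[f]\le\cE_{k-1}[S_kf]+\delta_k\|D^3f\|,\qquad f\in C_b^3(\R^N),\ 1\le k\le n .
\]
Then every bounded $L$-Lipschitz function $\varphi$ satisfies
\[
\cE_n[\varphi]\le\cE_0[S_1\cdots S_n\varphi]+C_NL(\delta_1+\dots+\delta_n)^{1/3},
\]
where $C_N$ depends only on $N$.
\end{lemma}

\begin{proof}
Fix a smooth probability density $\rho$ supported in the unit ball, and put $\rho_\vep=\vep^{-N}\rho(\cdot/\vep)$ and $f^\vep=f*\rho_\vep$. For bounded $L$-Lipschitz $f$ we have
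\begin{equation}\label{moll}
|f^\vep-f|\le L\vep,\qquad\|D^3f^\vep\|\le C'_NL\vep^{-2},\qquad S_k(f^\vep)\le(S_kf)^\vep .
\end{equation}
The first two bounds are the usual ones for mollifiers. For the third, sublinearity and translation invariance give $S_k(f*\mu)\le(S_kf)*\mu$ for each finitely supported probability $\mu$. Take for $\mu$ the image of $\rho_\vep(y)\,dy$ under rounding to a grid. As the mesh of the grid tends to $0$, both sides converge uniformly, since $f$ and $S_kf$ are Lipschitz.

Set $v_n=\varphi$ and $v_{k-1}=S_kv_k$. All these functions are $L$-Lipschitz. The hypothesis and (\ref{moll}) give
\[
\cE_k[v_k^\vep]\le\cE_{k-1}[v_{k-1}^\vep]+C'_NL\vep^{-2}\delta_k .
\]
Summing over $k$, we get $\cE_n[\varphi]\le\cE_0[v_0]+2L\vep+C'_NL\vep^{-2}\sum_k\delta_k$. Take $\vep^3=\sum_k\delta_k$.
\end{proof}

\begin{theorem}\label{representation}
For every $X\in L_{ip}(\Omega)$ we have $\E[X]=\sup_{\theta\in\cA}E_P[X(B^\theta)]$.
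\end{theorem}

\begin{proof}
Write $X=\varphi(B_{t_1},\dots,B_{t_m})$ with $0<t_1<\dots<t_m$. Take a partition $0=s_0<\dots<s_n=t_m$ containing all the $t_i$, with steps $h_k=s_k-s_{k-1}$ and mesh $h$. Let $\Delta_k$ denote the increment over $[s_{k-1},s_k]$. The constants $C,C'$ below depend only on $X$, $d$ and $\Theta$.

Put $Z_k=(B_{t_1\wedge s_k},\dots,B_{t_m\wedge s_k})$, and define $Z_k^\theta$ from $B^\theta$ in the same way. Then
\[
Z_0=0,\qquad Z_k=Z_{k-1}+J_k\Delta_kB,\qquad X=\varphi(Z_n),
\]
where $J_k:\R^d\to\R^{dm}$ is the linear map $J_ky=(y\one_{\{s_k\le t_i\}})_{i=1}^m$. We shall compare the sublinear convolutions
\[
S_kf(z)=\E[f(z+\sqrt{h_k}\,J_kB_1)],\qquad
R_kf(z)=\sup_{\gamma\in\Theta}E_P[f(z+J_k\gamma\Delta_kW)].
\]

\emph{Step 1: one time interval.} Let $f\in C_b^3(\R^{dm})$, and put $H_k=J_k^T(D^2f)J_k$ and $e_k=Ch_k^{3/2}\|D^3f\|$, with $C$ large enough. Lemma \ref{onestep}, applied to $y\mapsto f(z+J_ky)$, gives
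\begin{equation}\label{S}
|S_kf-f-h_kG(H_k)|\le e_k .
\end{equation}
Let $\theta\in\cA$ and let $\zeta$ be an $\mathcal F_{s_{k-1}}$-measurable random vector. Expand $f$ to second order at $\zeta$. The first-order term has mean zero, the mean of the second-order term is given by It\^o's isometry, and the remainder is controlled by (\ref{moment}) and H\"older's inequality. Thus
\begin{equation}\label{taylor}
\Big|E_P\Big[f(\zeta+J_k\Delta_kB^\theta)-f(\zeta)-\frac12\int_{s_{k-1}}^{s_k}\tr[\theta_r\theta_r^TH_k(\zeta)]\,dr\Big]\Big|\le e_k .
\end{equation}

\emph{Step 2: the inequality $\ge$.} Fix $\theta\in\cA$ and take $\zeta=Z^\theta_{k-1}$ in (\ref{taylor}). The definition of $G$ and (\ref{S}) give
\[
E_P[f(Z_k^\theta)]\le E_P[S_kf(Z_{k-1}^\theta)]+2e_k .
\]
Apply Lemma \ref{smoothing} with $\cE_k[f]=E_P[f(Z_k^\theta)]$. Since $\sum_kh_k^{3/2}\le t_mh^{1/2}$, we obtain
\[
E_P[X(B^\theta)]\le S_1\cdots S_n\varphi(0)+C'h^{1/6}.
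\]
By (G2), $\E[g(Z_k)]=\E[S_kg(Z_{k-1})]$ for all bounded Lipschitz $g$. Hence $S_1\cdots S_n\varphi(0)=\E[X]$. Letting $h\to0$ gives $E_P[X(B^\theta)]\le\E[X]$.

\emph{Step 3: the inequality $\le$.} In (\ref{taylor}) take $\zeta=z$ and $\theta\equiv\gamma$, and maximize over $\gamma\in\Theta$. Together with (\ref{S}) this gives $S_kf\le R_kf+2e_k$, so
\[
\E[f(Z_k)]=\E[S_kf(Z_{k-1})]\le\E[R_kf(Z_{k-1})]+2e_k .
\]
Apply Lemma \ref{smoothing} again, now to the operators $R_k$ and with $\cE_k[f]=\E[f(Z_k)]$. Writing $v_n=\varphi$ and $v_{k-1}=R_kv_k$, we obtain
\begin{equation}\label{upper}
\E[X]\le v_0(0)+C'h^{1/6}.
\end{equation}
It remains to find a volatility that almost attains $v_0(0)$. Fix $\eta>0$ and a dense sequence $(\gamma_j)$ in $\Theta$. Let $g_k(z)$ be the first $\gamma_j$ such that
\[
E_P[v_k(z+J_k\gamma_j\Delta_kW)]>v_{k-1}(z)-\eta/n .
\]
This expectation is continuous in $z$ and in the matrix, so $g_k$ is well defined and Borel. For $k=1,\dots,n$ in turn, set $\theta=g_k(Z^\theta_{k-1})$ on $[s_{k-1},s_k)$, and set $\theta=\gamma_1$ afterwards. Then $\theta\in\cA$. Since $\Delta_kW$ is independent of $Z^\theta_{k-1}$,
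\[
E_P[v_k(Z^\theta_k)]\ge E_P[v_{k-1}(Z^\theta_{k-1})]-\eta/n .
\]
Summing over $k$ gives $E_P[X(B^\theta)]\ge v_0(0)-\eta$. As $\eta$ and $h$ can be taken arbitrarily small, (\ref{upper}) completes the proof.
\end{proof}

\subsection{Capacity and the spaces $L^p_G$}

Let $\sP_1$ be the set of laws of the processes $B^\theta$, $\theta\in\cA$, and let $\sP$ be its weak closure. The next statement, taken with $p=1$ and with $\sQ=\sP$ or $\sQ=\sP_1$, gives the two characterizations of $L^1_G$ in \cite[Section 3.2]{DHP}.

\begin{theorem}\label{main}
The family $\sP$ is weakly compact and (\ref{rep}) holds. Let $\sP_1\subset\sQ\subset\sP$, and let $c$ and $\hE$ be the capacity and the upper expectation of $\sQ$. Then, for $p\ge1$,
\[
L^p_G(\Omega)=\Big\{X\in L^0(\Omega):\ X\text{ has a q.c.\ version},\ \lim_{n\to\infty}\hE[|X|^p\one_{\{|X|>n\}}]=0\Big\},
\]
and $\E=\hE$ on this space. It is also the $d_p$-completion of $C_b(\Omega)$. The same holds with $\Omega_T$ in place of $\Omega$, the measures being carried to $\Omega_T$ by the map $\omega\mapsto\omega_{\cdot\wedge T}$.
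\end{theorem}

\begin{proof}
By Kolmogorov's criterion \cite[Ch.~XIII, \S1]{RY}, the laws of continuous processes that start at $0$ and satisfy (\ref{moment}) with a common constant form a relatively weakly compact set. So $\sP$ is weakly compact, and it is tight by Prohorov's theorem. For $X\in L_{ip}(\Omega)$ the map $Q\mapsto E_Q[X]$ is weakly continuous. Theorem \ref{representation} therefore gives (\ref{rep}), and $\E=\hE$ on $L_{ip}(\Omega)$.

If $X\in L_{ip}(\Omega)$, then $|X|^p\in L_{ip}(\Omega)$. Hence $L^p_G(\Omega)$ is the $d_p$-completion of $L_{ip}(\Omega)$, which is a vector lattice that contains the constants and separates points. Theorem \ref{completion} identifies this completion, and that of $C_b(\Omega)$, with the stated space. The functionals $\E$ and $\hE$ are $d_p$-continuous and agree on a dense subset, so they are equal.

The map $\omega\mapsto\omega_{\cdot\wedge T}$ is continuous, so it preserves tightness, and $L_{ip}(\Omega_T)$ separates the points of $\Omega_T$. The same argument therefore applies on $\Omega_T$.
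\end{proof}

\begin{remark}
The families $\sP_1$ and $\sP$ select the same q.c.\ functions in the description of $L^1_G$. Their capacities agree on open sets $O$, because $Q\mapsto Q(O)$ is lower semicontinuous. So quasi-continuity means the same for both. By Theorem \ref{main} with $\sQ=\sP$, a bounded q.c.\ function is a limit of one sequence in $L_{ip}(\Omega)$ under both upper expectations, so these agree on it. By monotone convergence they agree on $(|X|-n)^+$ for every q.c.\ $X$. The two tail conditions are then equivalent, since
\[
|X|\one_{\{|X|>2n\}}\le2(|X|-n)^+\le2|X|\one_{\{|X|>n\}} .
\]
\end{remark}

\end{document}
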